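# Random Embeddings of Expanders: Face Lengths are Poisson–Dirichlet and the Genus is Gaussian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choosing a uniformly random rotation at each vertex of a graph produces a random orientable surface. When the graph comes from the configuration model, theorems of Gamburd and of Chmutov and Pittel show that the faces behave like the cycles of a random permutation. Their proofs average over the graph. We show that the rotations alone produce this behaviour on every expander with few short cycles, even a cubic one. We prove the following, where expanders have minimum degree at least 3 and $N$ is twice the number of edges.

1. On every locally tree-like sequence of expanders, the face lengths divided by $N$ converge to the Poisson–Dirichlet distribution. For bounded degrees, being locally tree-like is also necessary.
2. On every sequence of expanders of girth at least $1000\ln\ln N$, the genus is asymptotically normal. For regular graphs, the scale is determined by the number of spanning trees.
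3. If $np\ge1+\varepsilon$, a random embedding of $G(n,p)$ has $(1+o(1))\ln(pn^2)$ faces on average. This proves a conjecture of Campion Loth, Halasz, Masařík, Mohar and Šámal throughout the strictly supercritical range.

## 1 Introduction

### 1.1 Random embeddings of a given graph

An orientable 2-cell embedding of a connected graph $G$ is specified by a *rotation* at each vertex, that is, a cyclic order of its half-edges. In a *random embedding* the rotations are independent and uniform. If $F$ is the number of faces, the genus is $1+(|E|-|V|-F)/2$. The law of $F$ is therefore equivalent to the genus distribution of $G$.

A basic aim of random topological graph theory is to describe this random surface for a given graph. The difficulty is that a facial walk remembers its past. In a cubic graph, one visit to a vertex determines what happens at all later visits.

### 1.2 State-of-the-art

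Limit laws for given graphs are known for families with exact formulas or recursions, such as linear families [18] and wheels [7]. For arbitrary simple graphs, Campion Loth and Mohar [6] proved $\mathbb E[F]\le\frac{\pi^2}6|V|$. Much more is known when the graph is random too.

**Theorem 1.1** (Gamburd [12]; Chmutov and Pittel [8]). *Fix degrees, all at least 3, with even sum $N$, and pair the half-edges uniformly at random. The face lengths of a random embedding are within total variation distance $O(1/N)$ of the cycle lengths of a uniform permutation of $N$ points with the appropriate parity.*

Thus $F$ is asymptotically normal, and the ranked face lengths divided by $N$ converge to the *Poisson–Dirichlet distribution* $\mathrm{PD}(1)$, the corresponding limit for uniform permutations. See [4] for geometric results on this model. Theorem 1.1 is proved with characters of the symmetric group, a method that does not apply once the graph is fixed.

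Our starting point is the following combinatorial work.

**Theorem 1.2** (Campion Loth, Halasz, Masařík, Mohar and Šámal [5]). *The expected number of faces is $\Theta(\log n)$ for $K_n$, and also for random simple graphs with prescribed degrees between 3 and a constant. For $G(n,p)$ it is at most $(1+\ln n)^2+1/p$.*

**Conjecture 1.3** ([5]). *For $G(n,p)$ we have $\mathbb E[F]=(1+o(1))\ln(pn^2)$.*

Some restriction on $p$ is needed. If $np\le1-\varepsilon$, the expected number of cycles is bounded, and so is $\mathbb E[F]$.

For the related interchange process, Schramm [17] proved a Poisson–Dirichlet law on complete graphs. Poudevigne-Auboiron [16] and Klippel [14] found macroscopic loops on sparse random graphs, using the fact that small sets span very few edges. General expanders lack that property. We know of no earlier limit law for the faces of a specified sequence of bounded-degree expanders.

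### 1.3 Our results

We allow loops and parallel edges. A *dart* is an edge with a direction, and $N$ is the number of darts. A *$\gamma$-expander* is a graph of minimum degree at least 3 whose simple random walk has second largest eigenvalue at most $1-\gamma$. It may be bipartite or irregular, and its degrees may be unbounded. We fix $\gamma\in(0,1]$, let implicit constants depend on it, and let $N\to\infty$.

The *non-backtracking walk* moves from a dart $x$ to a uniformly chosen dart leaving the head of $x$, other than the reversal $\bar x$. Let $B$ be its transition matrix. Let $\epsilon_k(x)$ be the probability that the walk consisting of $x$ and $k$ further darts visits some vertex twice, and let $\epsilon_k$ be the average over $x$.

A sequence of graphs is *locally tree-like* if $\epsilon_k\to0$ for each fixed $k$. This holds if the girth tends to infinity. It also holds for simple graphs whose minimum degree tends to infinity.

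**Theorem 1.4.** *For every locally tree-like sequence of $\gamma$-expanders, the ranked face lengths divided by $N$ converge in distribution to $\mathrm{PD}(1)$. Conversely, a bounded-degree sequence of $\gamma$-expanders with this limit is locally tree-like.*

A slowly growing girth gives the limit law of the genus. Let $\det'(I-B)$ be the product of the nonzero eigenvalues of $I-B$.

**Theorem 1.5.** *For $\gamma$-expanders of girth at least $1000\ln\ln N$,*
$$\frac{F-\mathbb E[F]}{\sqrt{\mathbb E[F]}}\xrightarrow{d}\mathcal N(0,1),\qquad \mathbb E[F]=(1+o(1))\ln\frac N{\det'(I-B)}.$$
*If the graph is $d$-regular with $n$ vertices and $\tau$ spanning trees, the last fraction equals $\frac d{d-2}\,c_d^n/\tau$, where $c_d=(d-1)^{d-1}/(d^2-2d)^{d/2-1}$.*

Both theorems apply, for example, to the Ramanujan graphs of fixed degree in [15].

The main ingredient of Theorem 1.5 concerns long faces and tolerates some short cycles. Put
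$$b=\ln N,\qquad q=\lceil b^{30}\rceil,\qquad \chi=\#\{x:\epsilon_q(x)>1/q\}.$$

**Theorem 1.6.** *For $\gamma$-expanders and $(1+\chi)q\le L\le N^{1/4}$, the number $F_{>L}$ of faces longer than $L$ satisfies*
$$\mathbb E[F_{>L}]=\ln(N/L)+O(\ln\ln N),\qquad \frac{F_{>L}-\ln(N/L)}{\sqrt{\ln(N/L)}}\xrightarrow d\mathcal N(0,1).$$

Finally, we obtain Conjecture 1.3, together with a version for individual graphs.

**Theorem 1.7.** *Fix $\varepsilon>0$ and let $np\ge1+\varepsilon$. For $G\sim G(n,p)$,*
$$\mathbb E[F]=\ln(pn^2)+O_\varepsilon\big((\ln\ln n)^2\big).$$
*Moreover, with probability $1-o(1)$ the graph $G$ satisfies $\mathbb E[F\mid G]=(1+o(1))\ln(pn^2)$, and the conditional law of $(F-\ln(pn^2))/\sqrt{\ln(pn^2)}$ is within Kolmogorov distance $o(1)$ of $\mathcal N(0,1)$. The same holds for random $d$-regular graphs with fixed $d\ge3$, with $dn$ in place of $pn^2$.*

As in [5], a disconnected graph whose components have $F_i$ faces is assigned $F=1+\sum_i(F_i-1)$.

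**Structure of the paper.** Section 2 explains the method, and Section 3 proves the key estimate. Sections 4–7 prove Theorems 1.4, 1.6, 1.5 and 1.7, in that order. Section 8 lists open problems.

### 1.4 Preliminaries

**Faces.** Let $R$ be the permutation that rotates the darts leaving each vertex. The faces are the cycles of $\pi(x)=R(\bar x)$, and $\ell(x)$ is the length of the face containing $x$. The *mirror embedding* $R^{-1}$ has the same law, and its faces are the reversed faces.

We can generate $R$ by giving the darts independent uniform *labels* on a circle. Changing one label changes at most three values of $\pi$.

**Mixing.** The matrix $B$ is doubly stochastic, and $B(x,y)=B(\bar y,\bar x)$. Put $M=(I+B)/2$, so that $M^r=\sum_j\alpha_jB^j$ with $\alpha_j=2^{-r}\binom rj$. Let $\Pi$ be the matrix with all entries $1/N$.

**Lemma 1.8.** *In a $\gamma$-expander, $\|M-\Pi\|\le\lambda:=\sqrt{1-\gamma/9}$.*

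*Proof.* Let $f$ have sum zero. Write $f=f_1+f_2$, where $f_1$ depends only on the tail of a dart and $f_2$ sums to zero over the darts leaving each vertex. Then $Bf_1(x)=f_1(\bar x)$ and $Bf_2(x)=-f_2(\bar x)/(d_v-1)$, where $v$ is the head of $x$. Hence $\|Bf\|^2\le\|f\|^2-\frac34\|f_2\|^2$, and the parallelogram law gives
$$\|Mf\|^2\le\|f\|^2-\tfrac38\|f_2\|^2-\tfrac14\|f-Bf\|^2.$$
By the spectral gap,
$$2\gamma\|f_1\|^2\le\|f_1-Bf_1\|^2\le2\|f-Bf\|^2+\tfrac92\|f_2\|^2.$$
So $\gamma\|f\|^2\le\|f-Bf\|^2+\frac{13}4\|f_2\|^2$, and the lemma follows. ∎

Consequently, for any doubly stochastic $Q$ and any sets of darts $S,S'$,
$$\langle1_S,QM^r1_{S'}\rangle\le|S||S'|/N+\lambda^r\sqrt{|S||S'|}.\tag1$$
Also, for any permutation $\pi$ and integer $T\ge1$,
$$\sum_{u,y}(QM^r)(y,u)\,\mathbf 1\big[y\in\{u,\pi u,\dots,\pi^Tu\}\big]\le4T+2\lambda^rN.\tag2$$
To see this, cut the cycles of $\pi$ into arcs with lengths in $[T,2T)$, leaving shorter cycles whole. Apply (1) with $S'$ an arc and $S$ its union with the next arc, and sum.

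In a graph of girth at least $g$, two vertices are joined by at most one non-backtracking walk of length $\lfloor g/3\rfloor$. Conditioning on all but the last $\lfloor g/3\rfloor$ steps gives
$$\Pr[\text{a non-backtracking walk of given length}\ge g/3\text{ ends at a given vertex}]\le2^{1-g/3}.\tag3$$

**Corners.** A *corner* is a pair $(x,y)$ with $B(x,y)>0$. The *corner at $x$* of an embedding is $(x,\pi x)$. We identify embeddings, faces and walks with their sets of corners. For a set $K$ of corners put
$$W(K)=\Pr[K\subseteq\pi],\qquad w(K)=\prod_{(x,y)\in K}B(x,y).$$
The *siblings* of $x$ are the other darts with the same head. The *crowding* $c_K(x)$ is the fraction of the siblings of $x$ that begin a corner of $K$.

**Lemma 1.9.** *Let $W(K)>0$.*

(a) *Let $(x,y)$ be a corner such that no corner of $K$ begins with $x$ or ends with $y$. Suppose also that none begins with $\bar y$, or that none ends with $\bar x$. Then $W(K\cup\{(x,y)\})\ge W(K)B(x,y)$.*

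(b) *For $P\subseteq K$,*
$$W(K)\prod_{(x,y)\in P}(1-c_K(x))\le W(K\setminus P)\,w(P).$$

*Proof.* If $K$ has $j$ corners at a vertex of degree $d$, that vertex contributes $\prod_{i=1}^j1/\max(d-i,1)$ to $W(K)$. In (a), one of $\bar x,y$ is isolated in the partial rotation, so the new corner is consistent with $K$. In (b), each deletion at this vertex multiplies $W$ by at least $d-j=(d-1)(1-c_K(x))$. ∎

## 2 Our proof strategy for expanders

We cut a short *window* out of a long face. If the window is not crowded, Lemma 1.9 replaces it by an independent non-backtracking walk. Expansion then shows that this walk joins the two loose ends with probability about $1/N$.

The main task is to prove that most windows are not crowded. From each point of a facial walk, consider the probability that a fresh walk returns to it. We show that this probability is almost always near 0 or near 1, and that it rarely switches between the two. The darts where it is near 1 then form an almost closed set, which expansion forces to be tiny.

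Comparing a self-interacting walk with a Markov chain at times when it can escape its past is an established idea; see Elboim and Sly [11], Elboim, Gloria and Hernández [9], and Elboim and Kozma [10]. Those works use induction over scales, which the dichotomy above avoids. The last step of Section 4 is a form of the split–merge idea used in [17].

## 3 Self-intersections of facial walks

Fix $r\ge1$. A *system* is a sequence $X_1,\dots,X_t$ of distinct darts made of $k$ consecutive *blocks*, each of which follows a face. Put $A_s=\{X_i,\bar X_i:i\le s\}$ and $A=A_t$. Let $h_s$ be the probability that the non-backtracking walk from $X_s$ is in $A_s$ at one of the steps $1,\dots,r$.

Each earlier sibling $X_i$ of $X_s$ offers the first step $\bar X_i\in A_s$. So, if $K$ consists of the corners at $X_1,\dots,X_t$, then
$$\sum_sc_K(X_s)\le2\sum_sh_s.\tag4$$

**Lemma 3.1.** *Follow faces from $k$ independent uniform darts, for prescribed block lengths with sum $t$. Let $z\ge1$ and*
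$$V=t^2/N+t\lambda^r+\sum_{x\in A}\epsilon_{r+1}(x)+r(k+z).$$
*For an absolute constant $C$, the probability that the darts are distinct and $\sum_sh_s>Cr^2V$ is at most $4e^{-z}$.*

*Proof.* By Lemma 1.9(a), we can generate the darts as follows.

**Random process A.**

1. At the start of a block, choose a uniform dart and *mark* its index.
2. Within a block, propose a dart $y$ with law $B(X_s,\cdot)$. If $y\notin A_s$, put $X_{s+1}=y$. Otherwise mark $s+1$, and draw $X_{s+1}$ so that its overall conditional law is that of $\pi X_s$.
3. Abort if a dart is repeated.

We use a standard estimate. Let $\xi_s\in[0,1]$ be determined by the first $s+r+1$ steps, and let $\hat\xi_s$ be its conditional mean given the first $s$. Then each of the inequalities
$$\sum\xi_s\le2\sum\hat\xi_s+(r+1)z,\qquad\sum\hat\xi_s\le2\sum\xi_s+2(r+1)z\tag5$$
fails with probability at most $e^{-z}$. Indeed, $e^{\xi_s-2\hat\xi_s}$ and $e^{\hat\xi_s/2-\xi_s}$ have conditional mean at most 1. Multiply along each residue class modulo $r+1$, and apply the inequalities of Hölder and Markov.

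**Claim 3.2.** *Except with probability $2e^{-z}$, either the process aborts, or there is a union $J^+$ of $O(V)$ intervals such that $\sum_s|h_s-1_{J^+}(s)|=O(rV)$.*

*Proof of claim.* The marks divide the indices into *runs*, each starting at a mark. Let $\Lambda$ count the *long* runs, those with more than $r$ elements. Let $\tau_s\ge1$ be the distance from $s$ to the next mark, counting $t+1$ as marked.

When using (5), we set $\xi_s=0$ once the process has aborted and for the last $r+1$ indices of each block. The latter costs $O(kr)=O(V)$. For the other indices, the next $r+1$ steps follow a non-backtracking walk until it enters $A_s$ or repeats one of its own edges.

On a long run, $\tau_s$ takes each of the values $1,\dots,r+1$. Hence $\Lambda\le\sum_s\alpha_{\tau_s-1}$. The conditional mean of $\alpha_{\tau_s-1}$ is at most $(BM^r1_{A_s})(X_s)+\epsilon_{r+1}(X_s)$. Since $A_s\subseteq A$, these means sum to $O(V)$ by (1). The first inequality of (5) gives $\Lambda=O(V)$.

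Let $J^+$ consist of the indices that are among the first $r$ of their run. Its complement is a union of $\Lambda$ intervals, and membership of $s$ is known at step $s$. Let $\xi_s$ indicate that either $s\in J^+$ and $\tau_s>r$, or $s\notin J^+$ and $\tau_s\le r$. Such an index is among the first or last $r$ of a long run, so $\sum\xi_s\le2r\Lambda$. On the other hand,
$$\hat\xi_s\ge|h_s-1_{J^+}(s)|-\epsilon_{r+1}(X_s).$$
The second inequality of (5) finishes the proof. ◇

Apply the claim also to $\bar X_t,\dots,\bar X_1$ in the mirror embedding. Let $h_s^-$ be the probability that the walk from $\bar X_{s+1}$ hits $\{X_i,\bar X_i:i>s\}$ within $r$ steps. We obtain a set $J^-$ related to $h^-$ as $J^+$ is to $h$. The rest of the proof is deterministic.

Let $\mathcal I$ be the set of $s$ such that $s$ and $s+1$ lie in the same block. Put
$$J=(J^+\cup J^-)\cap\mathcal I,\qquad Z=\{X_s,\bar X_{s+1}:s\in J\}.$$
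The set $J$ is a union of $O(V)$ intervals.

**Claim 3.3.** $\displaystyle\sum_{x\in Z}\Pr[\text{the walk from }x\text{ avoids }Z\text{ at steps }1,\dots,r]=O(rV)$.

*Proof of claim.* For $s\in\mathcal I$, the darts $X_s$ and $\bar X_{s+1}$ have the same head, and both their reversals lie in $A$. The walks from these two darts therefore avoid $A$ for $r$ steps with the same probability. This probability is at most $\min(1-h_s,1-h_s^-)$, whose sum over $J$ is $O(rV)$.

It remains to bound the total probability of the *excursions* from $Z$ to $A\setminus Z$. These are the walks with between 1 and $r$ steps whose interior darts lie outside $A$. By reversal, the excursions ending at any one dart have total probability at most 1.

Let $s\in\mathcal I\setminus J$. Consider the excursions ending at $X_{s+1}$, other than the single step from $X_s$. Their reversals start at $\bar X_{s+1}$, and their first step is equally available from $X_s$. Those ending in $A_s$ have total probability at most $h_s$, and the others at most $h_s^-$.

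The single step matters only if $X_s\in Z$. In that case $X_s=\bar X_{s'+1}$ for some $s'\in J$. Thus $s'\ne s$, and $X_{s'}$ has the same head $v$ as $X_s$. If $s'<s$, the step to $\bar X_{s'}$ gives $h_s\ge1/(d_v-1)$. If $s'>s$, the step to $X_{s'+1}$ gives $h_s^-\ge1/(d_v-1)$.

Hence $X_{s+1}$ receives probability at most $2(h_s+h_s^-)$ from $Z$. By symmetry, so does $\bar X_s$. These bounds sum to $O(rV)$ over $\mathcal I\setminus J$. Every remaining dart of $A\setminus Z$ occurs at an end of a block or next to an end of an interval of $J$, so there are only $O(V)$ of them. ◇

Now start one walk from each dart of $Z$, and choose $j$ with law $(\alpha_j)$. By (1), the expected number of walks that visit $Z$ during steps $j+1,\dots,j+r$ is at most
$$r(|Z|^2/N+\lambda^r|Z|)=O(rV).$$
Every other walk visits $Z$ at some step $i\le r$ and then avoids $Z$ for $r$ steps. Since $B$ is doubly stochastic, Claim 3.3 bounds the expected number of these walks by $(r+1)\cdot O(rV)$. Thus $|Z|=O(r^2V)$, and
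$$\sum_sh_s\le|Z|+k+O(rV)=O(r^2V).\qquad∎$$

For the next two lemmas, let $r<t_0\le T$ and put
$$\omega=r^2(T/N+\lambda^r+\epsilon_{t_0})+r^3t_0^{-1/2}.$$
Let $c_T(x)$ be the fraction of the siblings of $x$ that lie in $\{\pi^sx:|s|\le T\}$.

**Lemma 3.4.** *For a uniform dart $x$, we have $\mathbb E[c_T(x)]=O(\omega)$.*

*Proof.* Follow the face from $x$ for $t=\min(\ell(x),3T)$ darts, and let $\bar c\le1$ be their average crowding by their own corners. Then $\mathbb E[c_T(x)]\le3\mathbb E[\bar c]$. This follows by averaging over the whole face when $\ell(x)\le3T$, and over the middle $T$ darts otherwise.

Until it repeats a vertex, a facial walk has the law of a non-backtracking walk. So $\Pr[t<t_0]\le\epsilon_{t_0}$.

Apply Lemma 3.1 for every possible value $t\ge t_0$, with $k=1$ and $z=\sqrt t$. The failure probabilities sum to $O(t_0^{-1/2})$. Outside these failures, $\bar c=O(r^2V/t)$ by (4). Finally, $t$ is constant along each face, so $t^{-1}\sum_{y\in A}\epsilon_{r+1}(y)$ has mean at most $2\epsilon_{r+1}$. ∎

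**Lemma 3.5.** *After choosing $\pi$, choose darts $x,y$ and a set $K_0\subseteq\pi$ at random. Suppose that each of $x,y$ is uniform given $\pi$. Suppose also that each outcome $(x,y,K_0)$ has the same conditional probability for all $\pi\supseteq K_0$. Then the following two events hold together with probability $O(r\omega)$:*

- *the least $t\ge1$ with $\pi^tx=y$ exists and lies in $(r,T]$;*
- *$K_0$ has no corner at the heads of $x,\pi x,\dots,\pi^{r-1}x$.*

*In particular, $\Pr[\ell(x)\le T]=O(r\omega)$.*

*Proof.* Call the intersection $\mathcal E$, and put $\theta=\prod_{s=0}^{r-1}(1-c_T(\pi^sx))$. By Lemma 3.4, $\mathbb E[1-\theta]=O(r\omega)$.

On $\mathcal E$, let $K$ consist of $K_0$ and the facial walk from $x$ to $y$. For $j\le r$, let $P$ be the first $j$ corners of that walk. The product in Lemma 1.9(b) is at least $\theta$. The set $K\setminus P$ consists of $K_0$ and a facial walk from some dart $u$ to its first visit to $y$.

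Apply Lemma 1.9(b), sum over all outcomes and walks, and average over $j$ with weights $\alpha_j$. This gives
$$\mathbb E[\theta1_{\mathcal E}]\le\mathbb E\sum_uM^r(x,u)\,\mathbf 1\big[y\in\{u,\dots,\pi^Tu\}\big].$$
Given $\pi$, the law of $(y,x)$ is $Q/N$ for a doubly stochastic matrix $Q$. By (2), the right side is at most $4T/N+2\lambda^r$.

For the last assertion take $y=x$ and $K_0=\emptyset$, and use $\Pr[\ell(x)\le r]\le\epsilon_{t_0}$. ∎

## 4 Poisson–Dirichlet law—proof of Theorem 1.4

Given $\pi$, choose a triple $a=(a_1,a_2,a_3)$ of darts with a common head $v$. The dart $a_1$ is uniform, $a_2=\overline{\pi a_1}$, and $a_3$ is uniform among the other $d_v-2$ darts entering $v$. The law of the triple is
$$\nu_\pi(a)=\frac{\mathbf 1[(a_1,\bar a_2)\in\pi]}{N(d_v-2)},$$
and each $a_i$ is uniform given $\pi$. We show that these three darts are placed on the faces like independent uniform darts.

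**Lemma 4.1.** *For fixed $k$, with probability $1-o(1)$ the edges of the darts $\pi^sa_i$, $|s|\le k$, $i\le3$, form a tree. In that case, no such dart with $|s|\ge2$ shares its head with another of them.*

*Proof.* Expose the darts one at a time, starting from the tail $o$ of $a_1$. Direct each new edge away from the vertex $u$ at which it is attached. By symmetry among the unused half-edges, each choice has conditional probability $O_k(1/d_u)$.

The first cycle $C$ to appear consists of two directed paths from a vertex $u$ to a vertex $u'$, one of them possibly empty. There is also a directed path from $o$ to $u$. The vertex $o$ has the stationary law of simple random walk, so summing over this last path gives a factor $O_k(d_u/N)$. Thus the triple $(C,u,u')$ has probability
$$O_k\Big(N^{-1}\prod_{v'\in C,\ v'\ne u'}d_{v'}^{-1}\Big).$$
Up to a constant, this is at most the probability that the non-backtracking walk from a uniform dart begins by going round $C$ from $u'$. The total is $O_k(\epsilon_{6k+3})=o(1)$.

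In a tree, facial walks are geodesics. A shared head would make two of them traverse the same path of length at least 2 with one end at $v$. If they do so in the same direction, they coincide. Opposite directions would force a rotation of length 2. ∎

Fix a small $\delta>0$. Put $T=\lfloor\delta N\rfloor$, and choose $r=O(\ln(1/\delta))$ with $\lambda^r\le\delta^4$. Let $y_i=\pi^{s_i}a_i$, where $s_1,s_2,s_3$ are independent and uniform in $\{0,\dots,T-1\}$.

**Lemma 4.2.** *As $N\to\infty$ and then $\delta\to0$, the law of $(\pi,y_1,y_2,y_3)$ approaches, in total variation, the law of $\pi$ together with three independent uniform darts.*

*Proof.* Let $K$ consist of the corners at $\pi^sa_i$ for $|s|\le T$ and $i\le3$. Put $\theta=0$ if these darts are not all distinct. Otherwise put
$$\theta=\theta(\pi,a)=\prod_{i=1}^3\ \prod_{2\le|s|\le r+1}\big(1-c_K(\pi^sa_i)\big).$$
We first show that
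$$\mathbb E[1-\theta]=O(r^4\delta)+o(1).\tag6$$

Let $y$ be either some $a_{i'}$, or a uniform sibling of some $\pi^sa_{i'}$ with $2\le|s|\le r+1$. Lemma 4.1 rules out, with probability $1-o(1)$, any coincidence $y=\pi^ta_i$ with $|t|\le2r+2$, other than $a_i=\pi^0a_i$.

For $2r+2<t\le2T$, apply Lemma 3.5 with $2T$ in place of $T$ and with $t_0\to\infty$ slowly. Take $x=\pi^{r+2}a_i$, and let $K_0$ consist of the corners with $|s|\le r+1$ on all three walks. The second event of that lemma has probability $1-o(1)$ by Lemma 4.1. So these coincidences have probability $O(r^3\delta)+o(1)$. Negative $t$ are handled in the mirror embedding. Summing over the $O(r)$ choices gives (6).

Given $\pi$, let $\rho$ be the density of $(y_1,y_2,y_3)$ with respect to the uniform law, when $a$ is drawn from the sub-probability measure $\theta\nu_\pi$. Put $\kappa(t)=N(T-|t|)_+/T^2$. The mean square of $\rho$ is at most
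$$\sum_{a,a'}\theta(\pi,a)\nu_\pi(a)\nu_\pi(a')\sum_{t_1,t_2,t_3}\prod_{i=1}^3\kappa(t_i)\mathbf 1[\pi^{t_i}a_i=a_i'].\tag7$$
When $\theta>0$, the pair $a,a'$ determines the $t_i$. Since $a_i'$ is uniform, the terms with some $|t_i|\le r+2$ contribute $O(r\delta^{-3}/N)$.

For the other terms, take expectations. The relevant corners are those of the three connecting walks, together with the corners at $a_1$ and $a_1'$. All lie in $K$. Delete from the $i$th walk the $j_i\le r$ corners at $s=2,\dots,j_i+1$ if $t_i>0$, and at $s=-2,\dots,-j_i-1$ if $t_i<0$. The product in Lemma 1.9(b) is at least $\theta$, and the corners defining $\nu_\pi(a)$ and $\nu_\pi(a')$ remain.

Average over the $j_i$ with weights $\alpha_{j_i}$, and use that $\kappa$ decreases in $|t|$. The expectation of these terms is then at most
$$\mathbb E\sum_{a,a'}\nu_\pi(a)\nu_\pi(a')\prod_{i=1}^3\Gamma(a_i,a_i'),\qquad\Gamma=\pi^2M^rH+\pi^{-1}(M^r)^{\mathsf T}H^{\mathsf T}.$$
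Here $\pi$ denotes the matrix with entries $\mathbf 1[y=\pi x]$. We put $H(x,y)=\kappa(t)$ if $y\ne x$ is first reached from $x$ after $t$ steps, and $H(x,y)=0$ otherwise.

The entries of $H$ are $O(1/\delta)$, and its row and column sums are at most $N/2$. So the entries of $\Gamma$ are $O(1/\delta)$, and they become at most 1 if $M^r$ is replaced by $\Pi$. By Lemma 1.8, this replacement changes the entries by $O(\lambda^r/\delta)$ in root mean square. Each pair $(a_i,a_i')$ is uniform, so (7) has expectation at most
$$1+O(\lambda^r\delta^{-3})+o(1)=1+O(\delta)+o(1).$$
Together with (6), this shows that $\rho\to1$ in $L^2$ and that the discarded mass tends to zero. ∎

*Proof of Theorem 1.4.* Fix $k\ge3$. For distinct darts $x_1,\dots,x_k$, define $\sigma\in S_k$ by letting $x_{\sigma(i)}$ be the next of these darts after $x_i$ on its face. Let $\mu_k$ be any subsequential limit of the law of $\sigma$ for independent uniform darts. It is invariant under conjugation.

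We get the same limit if $(x_1,x_2,x_3)=a$. Indeed, moving each $a_i$ to $y_i$ leaves $\sigma$ unchanged unless $\theta=0$ or one of $x_4,\dots,x_k$ lies on the three traversed segments. So the assertion follows from (6) and Lemma 4.2.

Now move $\bar a_2$ from its place just after $\bar a_1$ in the rotation to the place just after $\bar a_3$. Call the new face permutation $\pi'$. The map
$$(\pi,a_1,a_2,a_3)\mapsto(\pi',a_3,a_2,a_1)$$
is a measure-preserving involution. Since $\pi'=\pi\circ(a_1\,a_2\,a_3)$, it replaces $\sigma$ by the conjugate of $\sigma\circ(1\,2\,3)$ by $(1\,3)$. Hence $\mu_k$ is invariant under multiplication by every 3-cycle. It is therefore a mixture of the uniform laws on even and on odd permutations.

Under either law, the ranked cycle lengths divided by $k$ tend to $\mathrm{PD}(1)$ as $k\to\infty$. Indeed, in the Feller coupling [1] the parity is switched by one fair coin, which only splits off or absorbs a fixed point.

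Given $\pi$, the proportions of the $k$ darts lying on the various faces estimate the normalized face lengths with total mean square error at most $1/k$. Letting $k\to\infty$ proves convergence to $\mathrm{PD}(1)$.

Conversely, suppose that a bounded-degree sequence is not locally tree-like. Along a subsequence, a positive proportion of the darts lie on cycles of bounded length. Each such cycle is a face with probability bounded away from zero. Bounded faces then carry positive expected mass, whereas the parts of $\mathrm{PD}(1)$ sum to 1. ∎

## 5 Counting long faces—proof of Theorem 1.6

Put $U=N/q$ and $\mu=\ln(U/L)$. Let $Y(u)$ count the faces with length in $(L,u]$, and let $Y=Y(U)$. For use in Section 6, we allow a few faces to be prescribed.

**Proposition 5.1.** *Let $K_0$ be a union of faces of some embedding, possibly empty, with $|K_0|\le Lb^{-15}$. Conditionally on $K_0\subseteq\pi$, we have $\mathbb E[Y]=\mu+o(1)$ and $(Y-\mu)/\sqrt\mu\xrightarrow d\mathcal N(0,1)$, uniformly in $K_0$.*

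Choose $r=O(b)$ with $\lambda^r\le N^{-2}$. Then all entries of $M^j$ are $(1+O(1/N))/N$ for $j\ge r$. Put $k_0=\lceil10b\rceil$ and $z=Lb^{-13}$.

Call $\pi$ *good* if it satisfies the following two conditions. In the first, $h_s$ is defined with $3r$ steps and with both darts of every edge of $K_0$ added to $A_s$.

- **(G1)** In $\pi$ and in its mirror, every system with at most $k_0$ blocks and $L\le t\le k_0U$ darts has $\sum_sh_s=O(tb^{-10})$.
- **(G2)** At most $Nb^{-10}$ darts lie on faces of length at most $L$.

For the systems in (G1), Lemma 3.1 has $V=O(tb^{-12})$. Adding the edges of $K_0$ increases $\sum h_s$ by $O(r|K_0|)$, by double stochasticity. A union bound over starting darts and block lengths shows that (G1) fails with probability at most $e^{O(b^2)-z}$.

The number of darts in (G2) has mean $O(Nb^{-11})$, by Lemma 3.5 with $t_0=q$. Changing one label changes it by at most $3L$. Since $L\le N^{1/4}$, the bounded differences inequality shows that (G2) fails with probability at most $e^{-z}$.

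We have $W(K_0)\ge N^{-|K_0|}\ge e^{-z/b}$. So after conditioning on $K_0\subseteq\pi$, the embedding is good except with probability $e^{-z/2}$. An embedding has only $e^{O(b^2)}$ sets of at most $k_0$ faces, and $z\ge b^{17}$. Embeddings that are not good therefore contribute $O(1/N)$ to the sums below.

Under the conditioning, put $m_k(u)=\mathbb E\binom{Y(u)}k$.

**Lemma 5.2.** *For $0\le k<k_0$ and $L\le u\le U$,*
$$m_{k+1}(u)=\int_L^um_k(t)\frac{dt}t+O\big(b^{-7}m_k(u)+1/N\big).$$

*Proof.* Let $\mathcal K$ range over the sets of $k$ faces with lengths in $(L,u]$ that can occur together with $K_0$. Let $l$ be the largest length in $\mathcal K$, with $l=L$ if $k=0$. Let $K$ be the union of $K_0$ and these faces. The integral equals
$$\sum_{\mathcal K}\frac{W(K)}{W(K_0)}\ln(u/l).$$
We count sets of $k+1$ faces by adding a longest face $C$ to $\mathcal K$.

*Upper bound.* Let $l\le|C|\le u$, and suppose that $K\cup C$ occurs in a good embedding. By (G1) and the argument for (4),
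$$\sum_{x\in C}c_{K\cup C}(x)=O(|C|b^{-9}).$$
Hence, for each $j\le r$, the product in Lemma 1.9(b) has average $1-O(b^{-8})$ over the $|C|$ windows of $j$ consecutive corners.

Deleting a window leaves a walk $S$ with $t=|C|-j$ corners, from a dart $x$ to a dart $y$. Given $S$, the weights $w$ of the possible windows sum to at most $B^j(y,x)$. Averaging over $j$ gives
$$\sum_CW(K\cup C)\le(1+O(b^{-8}))\sum_{l-r\le t\le u}\frac1t\sum_SW(K\cup S)M^r(y,x).$$
For fixed $t$ and $x$, we have $\sum_SW(K\cup S)\le W(K)$. So the right side is at most $W(K)(\ln(u/l)+O(b^{-7}))$.

*Lower bound.* Let $S$ be a walk on distinct darts from $x$ to $y$ with $t$ corners, where $l<t\le u-4r$ and $W(K\cup S)>0$. Run the chain $M$ for $4r$ steps from $y$, conditioned to end at $x$, and erase its idle steps. Call this bridge *free* if it has an interior dart, and its interior darts lie on distinct edges not used by $K\cup S$.

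By Lemma 1.9(a), a free bridge $P$ completes $S$ to a face $C$ with $W(K\cup C)\ge W(K\cup S)w(P)$. For each length of $P$, a face $C$ arises in at most $|C|\le t+4r$ ways. Therefore
$$\sum_{l<|C|\le u}W(K\cup C)\ge\sum_{l<t\le u-4r}\frac{1-O(1/N)}{(t+4r)N}\sum_SW(K\cup S)\Pr[\text{the bridge is free}].\tag8$$

The first $3r$ steps of the bridge have density at most 2 with respect to the unconditioned chain. The same holds for the last $3r$ steps read backwards. It also holds jointly for the first $r$ and last $r$ steps, with respect to two independent chains. So the bridge fails to be free with probability at most
$$2\big(h^++h^-+\epsilon_q(y)+\epsilon_q(\bar x)+\phi(x,y)\big).\tag9$$
Here $h^+$ and $h^-$ are the probabilities that non-backtracking walks from $y$ and from $\bar x$ hit an edge of $K\cup S$ within $3r$ steps. The term $\phi(x,y)$ is the probability that independent $r$-step walks from these two darts share an edge.

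Read (8) as a sum over embeddings $\pi\supseteq K$, with $x$ uniform and $y=\pi^tx$. Keep only good $\pi$ and darts with $\ell(x)>u$. Sum (9) over $t$ with weight $1/t$, and average over $x$.

- By (G1), applied to $\mathcal K$ followed by the walk from $x$, the terms $h^+$ contribute $O(b^{-9})$ on each dyadic range of $t$. Their total is $O(b^{-8})$.
- The same holds for $h^-$, by fixing $y$ and using the mirror embedding.
- The terms with $\epsilon_q$ contribute $O(b/q)$, since $\epsilon_q\le1/q+\chi/N$.
- Double stochasticity gives $\sum_y\phi(x,y)\le2(r+1)^2$, so the terms $\phi$ contribute $O(r^2/L)$.

By (G2), the fraction of discarded darts is at most $b^{-10}+Y(u)/q$. After summing over $\mathcal K$, the second part costs at most
$$\frac bq\,\mathbb E\Big[Y(u)\binom{Y(u)}k\Big]=\frac bq\big((k+1)m_{k+1}(u)+km_k(u)\big).$$
The upper bound gives $m_{k+1}(u)\le2b\,m_k(u)+O(1/N)$, so this is within the stated error. ∎

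*Proof of Proposition 5.1.* The case $k=0$ of Lemma 5.2 gives the mean. For $0<s\le1$, put $\Phi_s(u)=\sum_{k\le k_0}s^km_k(u)$. The lemma gives
$$(1+O(b^{-7}))\Phi_s(u)=1+s\int_L^u\big(\Phi_s(t)-s^{k_0}m_{k_0}(t)\big)\frac{dt}t.$$
Gronwall's inequality yields $\Phi_s(u)\le(1+o(1))(u/L)^s$. In particular, $m_{k_0}(U)\le\Phi_1(U)\le N$. For $s\le1/3$ the subtracted term is therefore negligible, and the reverse comparison gives $\Phi_s(U)=(1+o(1))e^{s\mu}$.

We have $\Pr[Y>k_0]\le2^{-k_0}N=o(1)$. For $Y>k_0$, the ratio $\binom Yk/\binom{k_0}k$ increases with $k$, so
$$\sum_{k\le k_0}\binom Yks^k\le\Big(\frac{1+s}2\Big)^{k_0}\sum_{k\le k_0}\binom Yk.$$
This event thus contributes at most $(2/3)^{k_0}N=o(1)$ to $\Phi_s(U)$. Taking $1+s=e^{\xi/\sqrt\mu}$, we obtain
$$\mathbb E\big[e^{\xi(Y-\mu)/\sqrt\mu};\ Y\le k_0\big]\to e^{\xi^2/2}\qquad\text{for every }\xi>0.$$
After tilting with $\xi=1$, the moment generating functions converge near zero to that of $\mathcal N(1,1)$. Removing the tilt on compact sets gives convergence to $\mathcal N(0,1)$. ∎

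*Proof of Theorem 1.6.* Take $K_0=\emptyset$. It remains to show that the expected number of faces longer than $U$ is $O(\ln b)$.

Let $U\le T\le\delta N$, where $\delta>0$ is a small constant. This time choose $r=O(\ln(N/T))$ with $\lambda^r\le T/N$. For $T<t\le2T$, Lemma 3.1 with $k=1$ and $z=b^2$ has $V=O(T^2/N)$. By (4), with probability $1-O(N^{-2})$ every face $C$ with length in $(T,2T]$ satisfies
$$r\sum_{x\in C}c_C(x)=O(r^3T^2/N)\le T/2.$$

For such a face and any $j\le r$, the products in Lemma 1.9(b) sum to at least $T/2$ over its windows of $j$ corners. Delete these windows and average over $j$, as in Lemma 3.5. By (2) with $Q=I$, the expected number of such faces is at most
$$\frac2T(8T+2\lambda^rN)\le20.$$
There are $O(\ln b)$ dyadic ranges to consider, and at most $1/\delta$ faces are longer than $\delta N$. ∎

## 6 Graphs of large girth—proof of Theorem 1.5

Let $g$ be the girth and $\eta=2^{-g/3}$. Then $q^7\eta\to0$, and $\chi=0$ by (3).

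Call an oriented cycle *short* if its length is at most $q$. Such a cycle $C$ is a face with probability $w(C)$. Let $Y_0$ count the short cycles that are faces, and put $\Sigma=\mathbb E[Y_0]$. Let $Y_1$ count the other faces of length at most $q$.

**Lemma 6.1.** *The following quantities are $O(q^5\eta\Sigma)$:*

- *the mean $\mathbb E[Y_1]$;*
- *the expected number of pairs of distinct short cycles that share a vertex and are both faces;*
- *the difference $\sum_{k\le q}\frac1k\operatorname{tr}B^k-\Sigma$.*

*Proof.* An *ear* of a short cycle $C$ is a non-backtracking walk $P$ of length at most $q$ that leaves a vertex $v\in C$ by an edge outside $C$. It stops on first meeting $C$ or itself. Let $w_v(P)$ be its probability when the first dart out of $v$ is uniform. We claim that
$$\sum_{C,v,P}w(C)w_v(P)=O(q^3\eta\Sigma).\tag{10}$$

For ears of length at least $g/3$, this follows from (3). A shorter ear ends at a vertex $u\ne v$ of $C$. Exchange it with the arc of $C$ from $v$ to $u$, which is longer than $2g/3$. This is a weight-preserving injection into the terms already bounded, so (10) holds.

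A closed non-backtracking walk of length at most $q$ that is not a power of a cycle can be rooted so that it first follows a cycle $C$ and then an ear $P$. This beginning has probability $d_vw(C)w_v(P)$, for both the facial and the non-backtracking walk. At each later step, the conditional probability of entering the root dart is at most $2q/d_v$. So the probability of this beginning followed by closure within $q$ steps is at most $2q^2w(C)w_v(P)$.

Proper powers of cycles contribute $O(2^{-g}\Sigma)$ to the trace sum. This proves the first and third bounds.

If two distinct intersecting short cycles $C,C'$ are faces, then $C'$ is not the reversal of $C$, so it contains an ear of $C$. The same calculation, with closure at the first dart of that ear, proves the second bound. ∎

*Proof of Theorem 1.5.* Let $Y$ count the faces with length in $(q^2,U]$. By Section 5, used with $L=q$ and with $L=q^2$, the number $F-Y_0-Y_1-Y\ge0$ has mean $O(\ln b)$. Hence
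$$\mathbb E[F]=(1+o(1))\Sigma+b+O(\ln b).\tag{11}$$

Resampling one label destroys at most three faces. Given the embedding, the probabilities of destroying a fixed corner sum to at most 3 over all labels. The Efron–Stein inequality therefore gives $\operatorname{Var}Y_1\le9q\,\mathbb E[Y_1]=o(\Sigma+1)$. So only $Y_0$ and $Y$ affect the limit law.

We use the Chen–Stein bound [2] for a sum of indicators with a dependency graph and mean $\Sigma>0$. Its total variation distance from $\operatorname{Poisson}(\Sigma)$ is $O((b_1+b_2)/\Sigma)$. Here $b_1$ sums the products of the means over equal or adjacent pairs, and $b_2$ sums the joint means over adjacent pairs.

For $Y_0$, two cycles are adjacent if they share a vertex. Then $b_1=O(q^2\eta\Sigma)$ by (3), and Lemma 6.1 bounds $b_2$. So $Y_0$ is within distance $o(1)$ of $\operatorname{Poisson}(\Sigma)$.

Pass to a subsequence on which $\Sigma/b$ converges in $[0,\infty]$. If the limit is $0$ or $\infty$, one of $Y,Y_0$ dominates the fluctuations, and we are done. Otherwise, let $(\zeta_0,\zeta)$ be a joint subsequential limit of the standardized variables $(\hat Y_0,\hat Y)$. Both coordinates are standard normal. We show that they are independent.

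Fix $\xi>0$ and put $s=\xi/\sqrt\Sigma$. Define
$$\Psi=e^{-s\Sigma}\sum_{\mathcal K}s^{|\mathcal K|},$$
where $\mathcal K$ ranges over the sets of at most $b$ vertex-disjoint short cycles that are faces. Independence of the rotations gives $\mathbb E[\Psi]\le1$. By Lemma 6.1, all faces counted by $Y_0$ are vertex-disjoint with probability $1-o(1)$. Thus $\Psi-e^{\xi\hat Y_0-\xi^2/2}\to0$ in probability.

Let $\varphi:\mathbb R\to[0,1]$ be continuous. Proposition 5.1, applied with $L=q^2$ to each $\mathcal K$, gives $\mathbb E[\Psi\varphi(\hat Y)]\le\mathbb E[\varphi(\zeta)]+o(1)$. By Fatou's lemma,
$$\mathbb E\big[e^{\xi\zeta_0-\xi^2/2}\varphi(\zeta)\big]\le\mathbb E[\varphi(\zeta)].$$
The same inequality for $1-\varphi$ forces equality. As this holds for all $\xi>0$, uniqueness of Laplace transforms gives independence. This proves asymptotic normality.

To identify the mean, use
$$-\ln\det{}'(I-B)=\sum_{k\ge1}\frac{\operatorname{tr}B^k-1}k.$$

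- The terms $k\le q$ sum to $(1+o(1))\Sigma+O(\ln b)$, by Lemma 6.1.
- For a suitable $r=O(b)$, we have $\sum_j\alpha_j\operatorname{tr}B^{k+j}=\operatorname{tr}(B^kM^r)=1+O(1/N)$. The traces are nonnegative and $r=o(q)$, so the terms $q<k\le N^2$ sum to $o(1)$.
- Every nontrivial eigenvalue $\beta$ of $B$ has $|\beta|\le1$ and $|1-\beta|\ge2-2\lambda$. Summation by parts bounds the remaining tail by $O(1/N)$.

Comparing with (11) gives the formula for $\mathbb E[F]$.

For a $d$-regular graph with adjacency matrix $A$, the Ihara–Bass formula [3] reads
$$\det(I-xB)=\Big(1-\frac{x^2}{(d-1)^2}\Big)^{n(d/2-1)}\det\Big(I-\frac{xA}{d-1}+\frac{x^2I}{d-1}\Big).$$
Divide by $1-x$, let $x\to1$, and apply the matrix-tree theorem. This gives $\det'(I-B)=(d-2)n\tau/c_d^n$. ∎

## 7 Random graphs—proof of Theorem 1.7

We verify the hypotheses of Theorem 1.6 for some $L=\exp(O((\ln\ln n)^2))$, outside an event of probability $O(n^{-2})$. We also show that the expected number of faces of length at most $L$ is $O(\ln L)$.

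Since $F\le n^2$, this gives the formula for $\mathbb E[F]$. By Markov's inequality, almost every graph then has at most $(\ln\ln n)^3$ such faces on average. The statements conditional on $G$ follow from Theorem 1.6.

### 7.1 The dense range

Let $d=np\ge\ln^{100}n$. By Chernoff's bound, with probability $1-O(n^{-2})$ all degrees are $(1\pm\ln^{-45}n)d$, and every set $S$ of at most $n/2$ vertices sends out at least $d|S|/4$ edges. By Cheeger's inequality, the graph is then an expander. Also $\epsilon_q(x)=O(q^2/d)<1/q$ for all $x$, so $\chi=0$. Take $L=\lceil(2\ln n)^{30}\rceil$.

In such a graph, a closed walk of length $k\le L$ is a face with probability at most $2d^{-k}$. We count rooted closed non-backtracking walks in expectation. A step along a new edge contributes a factor at most $d$, and a step along an old edge at most $k$. The last new edge must end at an earlier vertex, which is prescribed if this is the final step. The expected count is thus at most
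$$np\Big((d+k)^{k-1}+\sum_{j=1}^{k-1}k^{j+1}(d+k)^{k-1-j}\Big)=O(d^k).$$
So there are $O(1/k)$ faces of length $k$ on average, as required.

### 7.2 The sparse range

Let $1+\varepsilon\le np\le\ln^{100}n$, and put $\Delta=\ln^{101}n$. The *kernel* is obtained from the 2-core by deleting cycle components and suppressing vertices of degree 2. Passing to the kernel changes $F$ only by the number of unicyclic components, which has mean $O_\varepsilon(1)$; see [13] for this and the other classical facts used here.

With probability $1-O(n^{-2})$, the maximum degree is at most $\Delta$ and the kernel has $N=\Theta_\varepsilon(pn^2)$ darts. For the latter, note that its number of edges minus its number of vertices lies in $[N/6,N/2]$. This quantity is typically $\Theta_\varepsilon(pn^2)$. It changes by at most 1 when an edge is added to $G$, so it is exponentially concentrated.

Condition on the vertex set and degrees of the 2-core without its cycle components. All simple graphs with these data and no cycle component are equally likely. Label the half-edges at random, so that the kernel becomes a pairing. Given any $j\le N/4$ pairs, any further pair $\{x,y\}$ has conditional probability at most
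$$\frac1{N-2j-O(\Delta^2)}\le\frac3N.\tag{12}$$

To prove this, choose an ordered pair $(x',y')$ of the pairing, other than the given ones, at kernel distance at least 2 from $\{x,y\}$. Switch to $\{x,x'\}$ and $\{y,y'\}$, carrying the subdividing vertices of the two old edges to the two new ones. The resulting graph is simple, and it determines both the original graph and the choice of $(x',y')$.

Random $d$-regular graphs also satisfy (12), so the rest of the proof covers them.

**Expansion.** The *volume* of a vertex set is its degree sum. Let $k\le N/2$, and let $\mathrm H$ be the binary entropy function in nats. As in [8], take $x^3=k/(N-k)$. The number of sets of volume $k$ is at most
$$x^{-k}(1+x^3)^{N/3}=e^{N\mathrm H(k/N)/3}.$$
By (12), the probability that such a set spans $j$ edges is at most
$$e^{o(k)}\binom k{2j}\binom{N/2}j^{-1}.$$
For a small constant $c>0$, the expected number of sets of volume $k$ with $2j\ge(1-c)k$ is therefore $O(k^2(k/N)^{k/7})$. The sum over $20\le k\le N/2$ is $O(N^{-2})$.

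Outside this event, we discard components of total volume less than 20, which changes $F$ by $O(1)$. The remaining graph is connected and has conductance at least $\min(c,1/20)$. By Cheeger's inequality it is an expander.

**Short cycles.** Put $g=1000\ln\ln N$ and $\nu=(3\Delta)^{g+1}$. By (12), the probability of finding $j=\lceil e^2\nu\rceil$ vertex-disjoint cycles shorter than $g$ is at most $\nu^j/j!\le n^{-2}$. Otherwise, a set $S$ of at most $jg$ vertices meets all such cycles.

By the argument for (3), a $q$-step walk repeats a vertex while avoiding $S$ with probability at most $1/(2q)$. The probabilities of meeting $S$ sum to $O(q\Delta|S|)$ over all starting darts. Hence $\chi=O(q^2\Delta|S|)$, and we may take $L=\exp(C(\ln\ln n)^2)$ for a large constant $C$.

**Short faces.** Fix the rotations, and expose the pairing along the face from a given half-edge. If this face is a cycle of length $k\le L$, its last pair is prescribed. By (12), this has probability at most $3/N$. So the expected number of such faces is at most $3/k$.

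The edges of any other face contain two independent cycles. If its length is at most $L$, two of the first $L$ exposed pairs must end at vertices already visited. This has probability $O(L^4\Delta^2/N^2)$. Summing over the starting half-edges gives $o(1)$.

The expected number of faces of length at most $L$ is therefore $O(\ln L)$. This completes the proof of Theorem 1.7. ∎

## 8 Open Problems

Theorem 1.4 needs no quantitative bound on the girth, while our proof of Theorem 1.5 does. We expect that the bound can be weakened.

**Conjecture 8.1.** *The genus is asymptotically normal for every sequence of $\gamma$-expanders whose girth tends to infinity.*

Our estimates do not give a local limit theorem, or the probability that a random embedding has maximum genus. It also remains to determine how $\mathbb E[F]$ grows from a constant to $\ln n$ in $G(n,p)$ when $np\to1$.
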